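\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal Bergman kernel asymptotics near punctures]{Optimal Bergman kernel asymptotics near the punctures of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25; Secondary 32L10, 30H20, 32W05}
\keywords{Bergman kernel function, singular Hermitian metric, punctured Riemann surface}

\begin{abstract}
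For the singular metrics studied by Coman, Klevtsov and Marinescu, we determine how close to a puncture the first order asymptotics of the Bergman kernel function remain valid, and we find the optimal error term. We also prove asymptotics that are uniform up to the puncture, for all asymptotically rotation invariant metrics with a lower Ricci bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Bergman kernel function $P_p$ of the powers $L^p$ of a positive line bundle, near a point of a Riemann surface where the metrics are singular. For smooth metrics on a compact manifold of dimension $n$, the function $P_p$ is asymptotic to $p^nc_1(L,h)^n/\omega^n$ and has a full expansion in powers of $1/p$ \cite{Ti90,Ca99,Z98}. For non-compact manifolds and for singular metrics, the expansion holds under curvature assumptions on compact subsets of the regular part \cite{MM07,HsM14}. Nonsingular weights of finite regularity are treated in \cite{Ch13,DMN,BD26}, and explicit bounds on compact Riemann surfaces are given in \cite{Te26}. We are interested in points that approach the singular set as $p$ grows.

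Our setting is the following.

\smallskip
(A) $X$ is a Riemann surface, $\Sigma\subset X$ is closed and discrete, and $Y=X\setminus\Sigma$. We fix a point of $\Sigma$ and a coordinate $z$ centered there. We write $D_r=\{|z|<r\}$ and $D_r^*=D_r\setminus\{0\}$, and assume that $z$ is defined near $\overline D_2$ and that $\overline D_2\cap\Sigma=\{0\}$.

\smallskip
(B) $L$ is a holomorphic line bundle on $X$, $h$ is a $C^2$ metric on $L|_Y$ with $c_1(L,h)>0$, and $\omega$ is a $C^2$ Hermitian metric on $Y$.

\smallskip
(C) $\ric_\omega\geq-2\pi B\,c_1(L,h)$ on $Y$, for some constant $B>0$.

\smallskip\noindent
We denote by (C$_0$) the weaker condition that this inequality holds on $Y\setminus D_1$. Let $P_p=\sum_j|S_j|^2_{h^p}$, where $\{S_j\}$ is an orthonormal basis of the holomorphic sections of $L^p$ over $Y$ that are $L^2$ with respect to $h^p$ and $\omega$. With $dm$ the Lebesgue measure in the coordinate $z$, put
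\[
c_1(L,h)=\lambda\,dm,\qquad \omega=\rho\,dm,\qquad Q_p=\frac{P_p}{p}\,\frac{\omega}{c_1(L,h)}=\frac{P_p\,\rho}{p\,\lambda}\,.
\]
The singularity is measured by two exponents $\alpha,\beta\geq0$:

\smallskip
(D) On $D_2^*$ the densities are $C^1$, and there are constants $A,c_0>0$ such that
\[
\lambda\geq c_0\rho,\qquad \rho\geq c_0,\qquad |\nabla\lambda|\leq A|z|^{-\alpha},\qquad|\nabla\rho|\leq A|z|^{-\beta}.
\]

Let $\cC(\alpha,\beta)$ be the class of data considered by Coman, Klevtsov and Marinescu in \cite[Theorem 1.1]{CKM}. In this class $h$ is $C^3$, $c_1(L,h)\geq\varepsilon\omega$, $\ric_\omega\geq-C\omega$, and $\omega$ dominates a continuous metric on $X$. On $D_2^*$ one has $|\nabla\rho|\leq A|z|^{-\beta}$, and the weight of $h$ is $\nu\log|z|+\psi$, with the third derivatives of $\psi$ bounded by $A|z|^{-\alpha}$. These hypotheses imply (A)--(D). The theorem of \cite{CKM} states that
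\begin{equation}\label{e:ckm}
|Q_p(x)-1|\leq C\big(p^{-1/8}|x|^{-\alpha}+p^{-3/8}|x|^{-\beta}\big)\quad\text{if }\ p>C|x|^{-\max\{8/3,\,8\beta/3,\,8\alpha\}}.
\end{equation}
See \cite{CM17} for a related estimate in higher dimension. Our first result improves all the powers of $p$ in \eqref{e:ckm}, removes the restriction on $p$, and needs no Ricci bound near the puncture.

\begin{Theorem}\label{T:main}
Assume \textup{(A), (B), (C$_0$)} and \textup{(D)}. There are $C,c>0$ such that for all $p\geq1$ and all $0<|x|\leq1$,
\begin{equation}\label{e:main}
|Q_p(x)-1|\leq C\Big(p^{-1/2}|x|^{-\alpha}+p^{-1/2}|x|^{-\beta}+\frac{e^{-cp|x|^2}}{p|x|^2}\Big).
\end{equation}
\end{Theorem}

When $\alpha<1$ the last term can be identified. In that case $\lambda$ extends continuously to $0$. In a suitable frame over $D_2^*$ the weight of $h$ is then $\nu\log|z|+\psi$, with $\psi$ continuous on $D_2$. For $0\leq\theta<1$ and $y>0$ let
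\begin{equation}\label{e:M}
M_\theta(y)=e^{-y}\sum_{j=0}^\infty\frac{y^{j-\theta}}{\Gamma(j+1-\theta)}=1+\frac{\theta}{\Gamma(1-\theta)}\int_y^\infty\frac{e^{-s}}{s^{1+\theta}}\,ds .
\end{equation}
This Mittag-Leffler profile is known as a scaling limit, on the sphere \cite[Section 5]{CKM} and for random normal matrices \cite{AS,AKS}. We write $\{\cdot\}$ for the fractional part.

\begin{Theorem}\label{T:ML}
Assume \textup{(A), (B), (C$_0$)} and \textup{(D)} with $\alpha<1$, and define $\mathcal E_p$ by
\[
Q_p(x)=M_{\{p\nu\}}\big(\pi p\lambda(x)|x|^2\big)\,\big(1+\mathcal E_p(x)\big).
\]
\begin{enumerate}
\item[(i)] If $\beta<1$, then $|\mathcal E_p(x)|\leq Cp^{-1/2}(|x|+p^{-1/2})^{-\max\{\alpha,\beta\}}$ for $p\geq C$ and $0<|x|\leq1$.
\item[(ii)] If \textup{(C)} holds, then $\mathcal E_p\to0$ uniformly on $0<|x|\leq1$, whatever the value of $\beta$.
\end{enumerate}
\end{Theorem}

These two theorems give the optimal exponents in \eqref{e:ckm}. The critical exponent for the range of validity may jump at $\alpha=1$.

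\begin{Theorem}\label{T:opt}
Let $\alpha,\beta\geq0$ and
\[
\delta_*=\begin{cases}2,&\alpha<1,\\ 2\max\{\alpha,\beta\},&\alpha\geq1.\end{cases}
\]
\begin{enumerate}
\item[(i)] The statement ``$Q_p(x)\to1$ as $p|x|^\delta\to\infty$, $0<|x|\leq1$'' holds for all data in $\cC(\alpha,\beta)$ if and only if $\delta\geq\delta_*$.
\item[(ii)] For every $\delta>2\max\{1,\alpha,\beta\}$ there are data in $\cC(\alpha,\beta)$, points $x_k\to0$ and $c>0$ such that, with $p_k=\lceil|x_k|^{-\delta}\rceil$,
\[
|Q_{p_k}(x_k)-1|\geq c\,p_k^{-1/2}\big(|x_k|^{-\alpha}+|x_k|^{-\beta}\big).
\]
\end{enumerate}
\end{Theorem}

Next we describe $P_p$ up to the puncture without assuming (D). Assume (A)--(C) and let $\varphi$ be the weight of $h$ in a frame over $D_2^*$. Let $\varphi^\circ$, $\lambda^\circ$ and $\log\rho^\circ$ be the means of $\varphi$, $\lambda$ and $\log\rho$ over the circles centered at $0$. The averaged data on $D_2^*$ have the explicit Bergman kernel function
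\[
P_p^\circ(x)=\sum_{k\in\mathbb Z}\frac{|x|^{2k}e^{-2p\varphi^\circ(x)}}{\int_{D_2^*}|z|^{2k}e^{-2p\varphi^\circ}\rho^\circ\,dm}\,,
\]
where terms with infinite denominator are omitted. Put $Q_p^\circ=P_p^\circ\rho^\circ/(p\lambda^\circ)$ and
\[
\sigma(r)=\sup_{0<|z|=|z'|\leq r}\Big(\Big|\log\frac{\lambda(z)}{\lambda(z')}\Big|+\Big|\log\frac{\rho(z)}{\rho(z')}\Big|\Big).
\]

\begin{Theorem}\label{T:rad}
Assume \textup{(A)--(C)}.
\begin{enumerate}
\item[(i)] If $\sigma(1)<\infty$, then $C^{-1}P_p^\circ\leq P_p\leq CP_p^\circ$ on $0<|x|\leq1$, for all $p\geq C$.
\item[(ii)] If $\sigma(r)\to0$ as $r\to0$, then $Q_p/Q_p^\circ\to1$ uniformly on $0<|x|\leq1$.
\end{enumerate}
\end{Theorem}

Apart from (C), nothing is assumed about the radial behavior of the densities. They may grow, decay or oscillate at any rate, so poles, cones and cusps are all covered. The closest earlier result is due to Auvray, Ma and Marinescu \cite{AMM2}; see also \cite{AMM1,Su17,SS}. When the data equal the Poincar\'e model near the puncture, they show that the quotient by the model kernel is $1+O(p^{-\infty})$. That is more precise than (ii) in this special case. Two-sided bounds for weights on $\C$ with doubling Laplacian are in \cite{MO09}.

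Finally, for the canonical bundle no bound on $\nabla\rho$ is needed. The following sharpens \cite[Theorem 1.2]{CKM}.

\begin{Theorem}\label{T:can}
Assume \textup{(A)}. Let $\omega$ be smooth on $Y$ with $\ric_\omega\leq-\varepsilon\omega$, $\varepsilon>0$, and let $L=K_X$ carry the induced metric. Suppose that $\rho\geq c_0>0$ and $|\nabla\lambda|\leq A|z|^{-\alpha}$ on $D_2^*$. Then, for $0<|x|\leq1$,
\[
|Q_p(x)-1|\leq Cp^{-1/2}|x|^{-\alpha}\quad\text{if }\ p\geq C|x|^{-2\alpha}.
\]
If $\alpha<1$, then $|Q_p(x)-1|\leq Cp^{-1/2}(|x|+p^{-1/2})^{-\alpha}$ for all $p\geq C$.
\end{Theorem}

As in \cite{Ti90,Be03,CKM}, we compare with a local model through the extremal property of $P_p$ and the $\db$-equation. The main difference is that we require the corrected section to keep its value at $x$ and then iterate. This gives localization estimates with a small \emph{relative} error, even where $P_p$ is very large or very small. The iteration is the hole-filling device of Widman \cite{Wi71}. The use of sublevel sets of Green functions is familiar from the theory of pseudoconvex domains \cite{He99,Bl14}.

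Section \ref{S:prelim} contains the localization estimates. Theorems \ref{T:main}, \ref{T:ML}, \ref{T:rad} and \ref{T:can} are proved in Section \ref{S:proofs}. In Section \ref{S:appl} we find the best constants in the term of order $p^{-1/2}$ and consider cusps and cones. Theorem \ref{T:opt} is proved in Section \ref{S:ex}.

\section{Preliminaries}\label{S:prelim}

In this section $Y$ is any non-compact Riemann surface, with metrics $h$ and $\omega$ as in (B). Throughout the paper, $C$ and $c$ are positive constants that do not depend on $p$ or $x$.

\subsection{Minimal norms}
If $e$ is a local holomorphic frame and $|e|_h=e^{-\varphi}$, then $2\varphi_{z\bar z}=\pi\lambda$. Condition (C) reads $(\log\rho)_{z\bar z}\leq\pi B\lambda$. Fix $p$ and $x\in Y$. We write $|S|=|S|_{h^p}$ and $\|S\|_U^2=\int_U|S|^2\omega$. For an open set $U\ni x$ let
\[
N(U)=\inf\big\{\|S\|_U^2:\ S\in H^0(U,L^p),\ |S(x)|=1\big\}\in(0,\infty].
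\]
Then $N(U)$ increases with $U$, and $P_p(x)=1/N(Y)$. If $N(U)$ is finite, it is attained by a \emph{minimal section}. This section is orthogonal to the $L^2$ holomorphic sections on $U$ that vanish at $x$.

A $C^2$ metric $\omega'=\rho'dm$ on $Y$ is called a \emph{$p$-majorant} if $\omega'\geq\omega$ and $(\log\rho')_{z\bar z}\leq\frac\pi2p\lambda$ in every chart. Under (C), $\omega$ itself is a $p$-majorant for $p\geq2B$.

\subsection{$L^2$-estimates for $\db$ and localization}
Open subsets of $Y$ are Stein. The H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{D82}, applied to the bundle $L^p\otimes K_Y^{-1}$, therefore takes the following form.

\begin{Theorem}\label{T:db}
Let $V\subset Y$ be open, $\omega'=\rho'dm$ a $C^2$ metric, and $v\in L^1_{loc}(V)$. Suppose that $(2p\varphi-\log\rho'+v)_{z\bar z}\geq\kappa$ in the sense of distributions, where $\kappa\,dm$ is a continuous positive form on $V$. For every $L^p$-valued form $g\,d\bar z$ there is a solution of $\db u=g\,d\bar z$ with
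\[
\int_V|u|^2e^{-v}\omega'\leq\int_V\kappa^{-1}|g|^2e^{-v}\omega',
\]
provided that the right side is finite.
\end{Theorem}

We say that $v$ \emph{has a pole at $x$} if $v\leq\log|z-x|^2+O(1)$ near $x$.

\begin{Lemma}\label{L:hole}
Let $U'\subset U\subset V$ be open neighborhoods of $x$, and let $\omega'$ be a $p$-majorant. Let $\chi:V\to[0,1]$ be $C^1$, equal to $1$ on $U'$, with support in $U$. Let $v\leq0$ be continuous on $V\setminus\{x\}$ with a pole at $x$. Suppose that, for some $K\geq1$,
\[
v_{z\bar z}\geq K^{-1}|\chi_{\bar z}|^2-\tfrac\pi4p\lambda\ \text{ on }V\setminus\{x\},\qquad e^{-v}\omega'\leq K\omega\ \text{ on }\{d\chi\neq0\}.
\]
Then every $S\in H^0(U,L^p)$ with $|S(x)|=1$ satisfies
\begin{equation}\label{e:ext}
N(V)^{1/2}\leq\|S\|_U+K\|S\|_{U\setminus U'}.
\end{equation}
Moreover, there is $q=q(K)<1$ such that, if $N(U)<\infty$, then
\begin{equation}\label{e:hole}
N(V)-N(U)\leq q\,\big(N(V)-N(U')\big).
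\end{equation}
\end{Lemma}

\begin{proof}
We may assume $\|S\|_U<\infty$. The hypothesis of Theorem \ref{T:db} holds with $\kappa=\frac\pi4p\lambda+K^{-1}|\chi_{\bar z}|^2$. It holds across $x$ as well, because a subharmonic function that is bounded above extends across a point. Hence $\db u=S\,\db\chi$ has a solution with
\[
\|u\|_V^2\leq\int_V|u|^2e^{-v}\omega'\leq K^2\|S\|^2_{U\setminus U'}.
\]
Near $x$ the section $u$ is holomorphic and $e^{-v}$ is not integrable, so $u(x)=0$. Thus $\widetilde S=\chi S-u$ is holomorphic on $V$ and $\widetilde S(x)=S(x)$. This gives \eqref{e:ext}.

Now let $S$ be minimal on $U$. Then $\widetilde S-S$ is orthogonal to $S$ on $U$, so
\[
N(V)-N(U)\leq\|\widetilde S-\one_US\|_V^2\leq(1+K)^2\|S\|^2_{U\setminus U'}\leq(1+K)^2\big(N(U)-N(U')\big).
\]
Adding $(1+K)^2(N(V)-N(U))$ to both sides gives \eqref{e:hole}.
\end{proof}

We iterate this lemma in two ways. The first uses the rescaled coordinate
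\begin{equation}\label{e:xi}
\xi=\sqrt{\pi p\lambda(x)}\,(z-x),\qquad B_j=Y\cap\{|\xi|<j\}.
\end{equation}
Here the disc $\{|\xi|<j\}$ may contain a puncture.

\begin{Lemma}\label{L:disc}
Let $n\geq5$ be an integer such that $\{|\xi|<n\}$ lies in a coordinate chart. Suppose that $\lambda\geq\lambda(x)/2$ and $\omega'\leq K\omega$ on $B_n$, where $\omega'$ is a $p$-majorant and $K\geq8$. Then Lemma \ref{L:hole} applies to $(U',U,V)=(B_{j-1},B_j,Y)$ for $5\leq j\leq n$. If $N(B_n)<\infty$ and $S$ is minimal on $Y$, then
\begin{equation}\label{e:decay}
\|S\|^2_{Y\setminus B_j}\leq N(Y)-N(B_j)\leq q^{j-4}N(Y),\qquad4\leq j\leq n.
\end{equation}
\end{Lemma}

\begin{proof}
Let $v=\log(|\xi|^2/16)+1-|\xi|^2/16$ on $B_4$ and $v=0$ elsewhere. It is $C^1$ away from $x$, and $v_{\xi\bar\xi}\geq-1/16$. Choose $\chi$ with $|\chi_{\bar\xi}|\leq1$. In the coordinate $\xi$, the term $\frac\pi4p\lambda$ becomes $\lambda/(4\lambda(x))\geq1/8$. So the hypotheses of Lemma \ref{L:hole} hold, and \eqref{e:decay} follows by iterating \eqref{e:hole}.
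\end{proof}

\begin{Lemma}\label{L:green}
Assume that $\omega$ is a $p$-majorant. Let $\epsilon=2^{-n}$ with $n\geq1$ an integer, and let $V\ni x$ be open. Let $\Psi\leq0$ be $C^1$ on $V\setminus\{x\}$, with a pole at $x$ and with $\Psi_{z\bar z}\geq-\frac\pi8\epsilon p\lambda$. If $U\subset V$ is open and contains $x$ and $\{\Psi<-\epsilon\}$, then
\[
(1-q^n)N(V)\leq N(U)\leq N(V),
\]
where $q<1$ is an absolute constant.
\end{Lemma}

\begin{proof}
We may assume $N(U)<\infty$. Set $\Psi(x)=-\infty$ and $U_j=\{\Psi<-2^{-j}\}$. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,-2]$ and $\eta=0$ on $[-3/2,\infty)$. For $1\leq j\leq n$ put
\[
\chi=\eta(2^j\Psi),\qquad v=\Psi+e^{2^j\Psi}-1.
\]
By mollifying $\Psi$, and since $2^j\epsilon\leq1$, we get
\[
v_{z\bar z}\geq4^je^{2^j\Psi}|\Psi_z|^2-\tfrac\pi4p\lambda.
\]
Where $d\chi\neq0$ we have $2^j\Psi\geq-2$ and $v\geq-2$. So Lemma \ref{L:hole} applies to $(U_{j-1},U_j,V)$ with an absolute constant $K$. Iterating gives $N(V)-N(U_n)\leq q^nN(V)$.
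\end{proof}

\subsection{A potential estimate}
Let $d\mu=\pi^{-1}e^{-|\xi|^2}dm(\xi)$ and $E_1(y)=\int_y^\infty s^{-1}e^{-s}\,ds$.

\begin{Lemma}\label{L:pot}
Let $g$ be a real measurable function on $\C$ with compact support and $|g(\xi)|\leq t(1+|\xi|)$. There is a continuous function $u$ with $u_{\xi\bar\xi}=g$ and $u(0)=0$ such that
\[
|u(\xi)|\leq Ct(1+|\xi|)^4,\qquad\int u\,d\mu=\frac1\pi\int g(\xi)E_1(|\xi|^2)\,dm(\xi).
\]
The constant $C$ is absolute.
\end{Lemma}

\begin{proof}
Let $u(\xi)=\frac2\pi\int k(\xi,\eta)g(\eta)\,dm(\eta)$, where
\[
k(\xi,\eta)=\log\Big|1-\frac\xi\eta\Big|+\one_{\{|\eta|>1\}}\re\sum_{j=1}^3\frac1j\Big(\frac\xi\eta\Big)^j.
\]
Put $R=2(1+|\xi|)$. On $|\eta|>R$ we have $|k|\leq|\xi/\eta|^4$, and this region contributes $O(tR^3)$. On $|\eta|\leq R$ the logarithm contributes $O(tR^3)$ and the sum contributes $O(tR^3\log R)$. This proves the bound.

The mean of $k(\cdot,\eta)$ over the circle $|\xi|=s$ is $\log^+(s/|\eta|)$. Hence $\int k(\cdot,\eta)\,d\mu=\frac12E_1(|\eta|^2)$, which gives the identity.
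\end{proof}

\section{Proof of main results}\label{S:proofs}

\subsection{A local formula}
We first compute the term that follows the leading one, without differentiating the densities. With $\xi$ as in \eqref{e:xi}, put
\begin{equation}\label{e:fg}
g=\frac{\lambda}{\lambda(x)}-1,\qquad f=\frac{\rho}{\rho(x)}-1.
\end{equation}

\begin{Proposition}\label{P:loc}
Let $B(x,r)\subset Y$ be a coordinate disc on which $|f|+|g|\leq t(1+|\xi|)$. Suppose that some $p$-majorant satisfies $\omega'\leq K\omega$ on $B(x,r)$, and let
\[
\Lambda=\frac1\pi\int_{B(x,r)}\big(g\,E_1(|\xi|^2)-f\,e^{-|\xi|^2}\big)\,dm(\xi).
\]
There is $C=C(K)$ such that, if $0<t\leq1/C$ and $p\lambda(x)r^2\geq C$, then
\[
|Q_p(x)-1-\Lambda|\leq C\big(t^2+e^{-p\lambda(x)r^2/2}\big).
\]
\end{Proposition}

\begin{proof}
Let $n$ be the integer part of $\min\{r\sqrt{\pi p\lambda(x)},\,t^{-1/4}\}$. We may assume that $n$ is large and that $|f|+|g|\leq1/2$ on $B_n$. The quantity $\varepsilon=t^2+e^{-n^2/4}$ is bounded by the right side of the claimed estimate.

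Let $u$ be given by Lemma \ref{L:pot} for $g\one_{B_n}$. Then $2p\varphi-|\xi|^2-u$ is harmonic on $B_n$. So $L^p$ has a holomorphic frame $e$ on $B_n$ with $|e|^2=e^{-|\xi|^2-u}$. For holomorphic functions $F$,
\[
\|Fe\|^2_{B_n}=N_0\int_{B_n}|F|^2e^{-w}d\mu,\qquad N_0=\frac{\rho(x)}{p\lambda(x)},\quad w=u-\log(1+f).
\]
On $B_n$ we have $|w|\leq Ct(1+|\xi|)^4\leq C$. By Lemma \ref{L:pot} and the decay of $E_1$ and of the Gaussian,
\[
\int_{B_n}w\,d\mu=\Lambda+O(\varepsilon),\qquad\int_{B_n}e^{-w}d\mu=1-\Lambda+O(\varepsilon).
\]
If $|F(x)|=1$, then Jensen's inequality and the subharmonicity of $\log|F|$ give
\begin{equation}\label{e:jensen}
\int_{B_n}|F|^2e^{-w}d\mu\geq\mu(B_n)\exp\Big(-\frac1{\mu(B_n)}\int_{B_n}w\,d\mu\Big)\geq\mu(B_n)-\int_{B_n}w\,d\mu.
\end{equation}
Thus $N(Y)\geq N_0(1-\Lambda-C\varepsilon)$.

Conversely, apply \eqref{e:ext} to $S=e$ and $(B_{n-1},B_n,Y)$, as Lemma \ref{L:disc} allows. Since $\|e\|_{B_n\setminus B_{n-1}}\leq CN_0^{1/2}e^{-(n-1)^2/2}$, we get $N(Y)\leq N_0(1-\Lambda+C\varepsilon)$. The result follows because $Q_p(x)=N_0/N(Y)$ and $\Lambda=O(t)$.
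\end{proof}

A modulus of continuity $\varpi$ of a function on a disc satisfies $\varpi(s)\leq(1+s\sqrt p)\,\varpi(p^{-1/2})$. So the proposition shows in particular that, under (C), $Q_p\to1$ uniformly on compact subsets of $Y$.

\subsection{Proof of Theorem \ref{T:main}}
Put
\[
d=|x|,\qquad\gamma=\max\{\alpha,\beta\},\qquad t_0=p^{-1/2}d^{-\gamma},\qquad r=\tfrac12d^{\max\{1,\gamma\}}.
\]
Joining $x$ to $z\in D_2^*$ by a radial segment and an arc of the smaller circle, we get from (D)
\begin{equation}\label{e:lip}
|\lambda(z)-\lambda(x)|\leq\frac{C|z-x|}{\min\{d,|z|\}^{\alpha}},\qquad|\rho(z)-\rho(x)|\leq\frac{C|z-x|}{\min\{d,|z|\}^{\beta}}.
\end{equation}

\smallskip
\emph{Step 1. Construction of a majorant.} Let
\[
W(z)=\log(r^2+|z-x|^2)+\beta\log(1+d^2/|z|^2),\qquad M=C_1\rho(x)/r^2.
\]
Since $r\leq d^\beta$ and $\rho\geq c_0$, \eqref{e:lip} shows that $M\geq1$ and $\rho\leq Me^W$ on $D_2^*$ if the constant $C_1$ is large. Fix a cutoff function $0\leq\chi_0\leq1$ with compact support in $D_2$ and $\chi_0=1$ on $D_{3/2}$. Define
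\begin{equation}\label{e:maj}
\rho'=M\rho^{1-\chi_0}e^{\chi_0W}\ \text{ on }D_2^*,\qquad\omega'=M\omega\ \text{ on }Y\setminus D_2.
\end{equation}
Then $\omega'\geq\omega$. We bound $(\log\rho')_{z\bar z}$ in three regions. On $D_{3/2}^*$ it equals $W_{z\bar z}\leq(1+\beta)r^{-2}$. On $D_2\setminus D_{3/2}$ it is bounded uniformly in $x$. Outside $D_2$ it is at most $\pi B\lambda$, by (C$_0$). Since $\lambda\geq c_0^2$ on $D_2^*$, the metric $\omega'$ is a $p$-majorant whenever $pr^2\geq C$. On $B(x,r)$ we have $\rho'\leq C\rho(x)\leq C\rho$, again by \eqref{e:lip}.

\smallskip
\emph{Step 2. The range $pr^2\geq C_2$.} On $B(x,r)$, \eqref{e:lip} gives $|f|+|g|\leq Ct_0|\xi|$. Also $t_0\leq(pr^2)^{-1/2}$. So for a large constant $C_2$, Proposition \ref{P:loc} applies and yields
\[
|Q_p(x)-1|\leq C(t_0+e^{-cpr^2}).
\]
If $\gamma\geq1$, then $pr^2=1/(4t_0^2)$ and the exponential is $O(t_0)$. If $\gamma<1$, then $r=d/2$. In both cases \eqref{e:main} follows.

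\smallskip
\emph{Step 3. The range $pr^2<C_2$.} Now $t_0\geq c$ or $pd^2\leq C$, so the right side of \eqref{e:main} is bounded below by a positive constant. Since $Q_p\geq0$, it is enough to prove
\begin{equation}\label{e:crude}
Q_p(x)\leq C\Big(1+t_0^{2/3}+\frac1{pd^2}\Big).
\end{equation}
Let $s=\min\{(p\lambda(x))^{-1/2},\,(pd^{-\gamma})^{-1/3},\,d/2\}$. On $B(x,s)$ we have $p\lambda\leq C/s^2$. Hence $\log|S|^2+C|z-x|^2/s^2$ is subharmonic there for every holomorphic section $S$. The sub-mean value inequality for its exponential gives
\[
Q_p(x)\leq\frac{C}{ps^2\lambda(x)}\,\frac{\rho(x)}{\min_{B(x,s)}\rho}\,.
\]
If $s=(p\lambda(x))^{-1/2}$, this is at most $C(1+d^{-\gamma}s)\leq C(1+t_0^{2/3})$. Otherwise we use $\rho(x)\leq\lambda(x)/c_0$ and $\rho\geq c_0$ to bound it by $C/(ps^2)$, which is $Ct_0^{2/3}$ or $C/(pd^2)$. This proves \eqref{e:crude}. \qed

\subsection{Proof of Theorem \ref{T:ML}}
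Since $\alpha<1$, the density $\lambda$ extends continuously to $0$. Hence $\lambda$ and $\rho$ are bounded above and below on $D_2^*$. Let $\psi(z)=\int_{D_2}\log|z-z'|\,\lambda(z')\,dm(z')$. Then $\varphi-\psi$ is harmonic on $D_2^*$, so after a change of frame $\varphi=\nu\log|z|+\psi$.

The independence of $\beta$ in (ii) comes from the next lemma.

\begin{Lemma}\label{L:cont}
If \textup{(C)} and \textup{(D)} hold with $\alpha<1$, then $\rho$ extends continuously to $0$.
\end{Lemma}

\begin{proof}
By (C), the bounded function $v=C|z|^2-\log\rho$ is subharmonic on $D_2^*$ for large $C$. It extends subharmonically to $D_2$, with $v(0)=\limsup_{z\to0}v(z)$ finite. Let $\mathfrak m=\Delta v/2\pi$. Jensen's formula gives $\int_0^1\mathfrak m(D_s)\,ds/s<\infty$. Considering the integral over $[s,\sqrt s]$, we see that $\mathfrak m(D_s)\log s\to0$ as $s\to0$.

Let $I(s)$ be the mean of $v$ over the circle $|z-x|=s$, and let $d=|x|\to0$. By (D), $I(d^{\beta+2})-v(x)\to0$. Next,
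\[
0\leq I(2d)-I(d^{\beta+2})\leq\mathfrak m(D_{3d})\log(2d^{-\beta-1})\to0.
\]
Finally, let $v^*=\sup_{|z|\leq3d}v$, so that $v^*\to v(0)$. The Poisson kernel of $B(x,2d)$ at the point $0$ is at least $1/3$. Hence $0\leq v^*-I(2d)\leq3(v^*-v(0))\to0$. Together these limits give $v(x)\to v(0)$.
\end{proof}

We claim that, on $B(x,1)\setminus\{0\}$, the functions \eqref{e:fg} satisfy
\begin{equation}\label{e:t}
|f|+|g|\leq t(1+|\xi|),\qquad\text{with }t\geq p^{-1/2}\text{ and }t\to0\text{ uniformly in }x.
\end{equation}
In case (ii) we take $t=C(p^{-1/2}+\varpi(p^{-1/2}))$, where $\varpi$ is a modulus of continuity of $\lambda$ and $\rho$ on $\overline D_2$. In case (i) let $\gamma=\max\{\alpha,\beta\}<1$. Then
\[
|f|+|g|\leq C|z-x|\,(|x|+|z-x|)^{-\gamma}.
\]
For $|z-x|\leq|x|/2$ this is \eqref{e:lip}, and otherwise it follows from the H\"older continuity at $0$. So we can take $t=Cp^{-1/2}(|x|+p^{-1/2})^{-\gamma}$. It remains to show that \eqref{e:t} implies $|\mathcal E_p(x)|\leq Ct$ for large $p$.

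Consider the model on $\C^*$ with weight $\nu\log|z|+\frac\pi2\lambda(x)|z|^2$ and metric $\omega^\bullet=\rho(x)\,dm$. We mark its objects with $\bullet$. The monomials $z^k$ with $k-p\nu>-1$ form an orthogonal basis. Computing their norms gives
\[
Q_p^\bullet(x)=M_{\{p\nu\}}\big(\pi p\lambda(x)|x|^2\big).
\]

Let $n=\lfloor t^{-1/4}\rfloor\leq p^{1/8}$. For large $p$ we have $B_n\subset B(x,1)$ and $|f|+|g|\leq1/2$ on $B_n$. Lemma \ref{L:disc} applies to both sets of data, with $K$ independent of $p$ and $x$. Indeed, $\omega^\bullet$ is flat, and on $Y$ we can use \eqref{e:maj} with $W=0$ and a large constant $M$.

Let $u$ be given by Lemma \ref{L:pot} for $g\one_{B_n}$. Then $2p\psi-\pi p\lambda(x)|z|^2-u$ is harmonic on the full disc $\{|\xi|<n\}$. Multiplication by a zero-free holomorphic function therefore gives a bijection $S^\bullet\leftrightarrow S$ between holomorphic sections over $B_n$, with
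\[
|S(x)|=|S^\bullet(x)|,\qquad|S|^2\omega=e^{-w}|S^\bullet|^2\omega^\bullet,\qquad|w|\leq Ct(1+|\xi|)^4\leq C.
\]
Take $S^\bullet$ minimal on $\C^*$. Splitting $B_n$ into the sets $B_j\setminus B_{j-1}$ and using \eqref{e:decay} for the model, we obtain
\[
N(B_n)\leq\int_{B_n}e^{-w}|S^\bullet|^2\omega^\bullet\leq\Big(1+Ct\sum_{j\geq1}j^4q^j\Big)N^\bullet(\C^*).
\]
By \eqref{e:decay} on $Y$, we have $N(Y)\leq(1-q^{n-4})^{-1}N(B_n)$. Since $q^n\leq Ct$, it follows that $N(Y)\leq(1+Ct)N^\bullet(\C^*)$. Exchanging the roles of the two sets of data gives $N^\bullet(\C^*)\leq(1+Ct)N(Y)$. As $1+\mathcal E_p(x)=N^\bullet(\C^*)/N(Y)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{T:rad}}
Averaging commutes with the Laplacian. So the averaged data on $D_2^*$ have curvature density $\lambda^\circ$ and satisfy (C). For $p\geq2B$ the function $2p\varphi^\circ-\log\rho^\circ$ is convex in $\log|z|$, hence bounded below by an affine function of $\log|z|$. High powers of $z$ thus have finite norm, and $P_p^\circ>0$.

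Fix an integer $n\geq1$ and $r\in(0,1]$ with $\sigma:=\sigma(r)<\infty$. Put $\epsilon=2^{-n}$ and $\sigma'=e^\sigma(e^\sigma-1)$. We shall show that there is $p_0=p_0(r,n)$ such that
\begin{equation}\label{e:claim}
\Big|\log\frac{P_p(x)}{P_p^\circ(x)}\Big|\leq C\big(q^n+4^n\sigma'\big)\qquad\text{for }p\geq p_0,\ \ 0<|x|\leq re^{-2}.
\end{equation}
Here $C$ and $q<1$ are absolute constants. The theorem follows from this. Indeed, $Q_p$ and $Q_p^\circ$ tend to $1$ uniformly on $re^{-2}\leq|x|\leq1$. For (i), take $r=n=1$. For (ii), choose $n$ large and then $r$ small, and use $|\log(Q_p/Q_p^\circ)-\log(P_p/P_p^\circ)|\leq2\sigma$ on $D_r^*$.

To prove \eqref{e:claim}, write $z=xe^\zeta$ with $\zeta=s+i\tau$ on the cylinder, $|\tau|\leq\pi$. Then $D_r^*=\{s<s_1\}$ with $s_1\geq2$. In the rest of the proof, $\Delta$ and $dm$ refer to $\zeta$. Let
\[
\kappa(s)=\epsilon e^{-\sigma}p|z|^2\lambda^\circ(z)\leq\epsilon p|z|^2\min\{\lambda,\lambda^\circ\},\qquad s<s_1.
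\]
The inequality $\Delta\Psi\geq-\kappa$ implies the curvature hypothesis of Lemma \ref{L:green} for both sets of data.

\smallskip
\emph{Step 1. A family of Green type functions.} For $\ell>0$ and $|b|\leq\ell$ let
\[
G_{b,\ell}(\zeta)=\log\frac{\cosh s-\cos\tau}{\cosh(|s-b|+\ell)-\cos\tau}\,.
\]
Since $|s|\leq|s-b|+\ell\leq|s|+2\ell$, we have $G_{b,\ell}\leq0$. Moreover $G_{b,|b|}=0$ whenever $b$ lies between $0$ and $s$. The identity $\cosh s-\cos\tau=2|\sinh(\zeta/2)|^2$ shows that $G_{b,\ell}$ has a pole at $0$ and is harmonic away from $0$ and the circle $s=b$. The jump of the derivative across that circle gives, for $\zeta\neq0$,
\begin{equation}\label{e:G1}
\Delta G_{b,\ell}=-\frac{2\sinh\ell}{\cosh\ell-\cos\tau}\,\delta_{\{s=b\}}\geq-\frac5{\min\{\ell,1\}}\,\delta_{\{s=b\}}.
\end{equation}
Also $\partial_y\log(\cosh y-\cos\tau)=\re\coth\frac{y+i\tau}2\leq C/\min\{1,|y+i\tau|\}$. So, with an absolute constant $C_0\geq1$,
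\begin{equation}\label{e:G2}
G_{b,\ell}(\zeta)\geq-\frac{C_0\ell}{\min\{1,|\zeta|\}}\,.
\end{equation}

\smallskip
\emph{Step 2. Localization.} The integral $\int_{s_1-1}^{s_1}\kappa\,ds$ equals $p$ times a positive number that does not depend on $x$. Choose $p_0\geq2B$ so that it exceeds $5$ for $p\geq p_0$. Define $b_+\in(0,s_1)$ and $b_-<0$ by
\[
\int_0^{b_+}\min\{|b|,1\}\kappa(b)\,db=5=\int_{b_-}^0\min\{|b|,1\}\kappa(b)\,db.
\]
If the second equation has no solution, set $b_-=-\infty$. Let $\ell$ be the largest number in $(0,1]$ with $\ell\int_{-\ell}^\ell\kappa\leq5$, and put $R=C_0\ell/\epsilon$. Treating $|b|\leq\ell$ and $|b|>\ell$ separately, we get
\begin{equation}\label{e:mass}
\int_{b_-}^{b_+}\kappa(b)\,db\leq\frac{15}\ell\,.
\end{equation}

Define
\[
\Psi_+=\frac15\int_0^{b_+}G_{b,|b|}\min\{|b|,1\}\kappa(b)\,db.
\]
If $b_-$ is finite, define $\Psi_-$ by the same integral over $(b_-,0)$. If $R\leq1$, then $\ell<1$ and $\ell\int_{-\ell}^\ell\kappa=5$, and we also define
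\[
\Psi_0=\frac\ell5\int_{-\ell}^\ell G_{b,\ell}\,\kappa(b)\,db.
\]
Each of these functions is an average of the $G$'s against a bounded probability density. So each is nonpositive, is $C^1$ away from $0$ by dominated convergence, and has a pole at $0$. By \eqref{e:G1}, each satisfies $\Delta\Psi\geq-\kappa$ away from $0$.

The function $\Psi_+$ vanishes for $s\geq b_+$, and we extend it by zero to $Y$. The function $\Psi_-$ vanishes for $s\leq b_-$. By \eqref{e:G2}, $\{\Psi_0<-\epsilon\}\subset\{|\zeta|<R\}$. Let
\[
U=\begin{cases}\{b_-<s<b_+\}\cap\{|\zeta|<R\},&R\leq1,\\ \{b_-<s<b_+\},&R>1.\end{cases}
\]
We apply Lemma \ref{L:green} successively with $\Psi_+$, $\Psi_-$ and $\Psi_0$, omitting those that are not defined. This gives
\begin{equation}\label{e:loc}
(1-q^n)^3N(Y)\leq N(U)\leq N(Y),\qquad(1-q^n)^3N^\circ(D_2^*)\leq N^\circ(U)\leq N^\circ(D_2^*),
\end{equation}
where $N^\circ$ refers to the averaged data.

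\smallskip
\emph{Step 3. Comparison on $U$.} Let $H=2p(\varphi-\varphi^\circ)$. Both $H$ and $\Delta H=4\pi p|z|^2(\lambda-\lambda^\circ)$ have mean zero on each circle $s=\text{const}$. Moreover $|\Delta H|\leq4\pi\sigma'\kappa/\epsilon$. We claim that
\begin{equation}\label{e:gauge}
H=u+2\re F\ \text{ on }U,\qquad F\text{ holomorphic},\quad|u|\leq C\sigma'\epsilon^{-2}.
\end{equation}

If $R\leq1$, let
\[
u(\zeta)=\frac1{2\pi}\int_U\log\frac{|\zeta-\zeta'|}{2R}\,\Delta H(\zeta')\,dm(\zeta').
\]
For $\zeta,\zeta'\in U$, the logarithm is bounded in modulus by $\log(2R/|\tau-\tau'|)$. The integral of this bound over $|\tau'|<R$ is at most $CR$. By \eqref{e:mass}, $|u|\leq CR\sigma'/(\epsilon\ell)\leq C\sigma'\epsilon^{-2}$. Since $H-u$ is harmonic on the convex set $U$, \eqref{e:gauge} follows.

If $R>1$, then $1/\ell<C_0/\epsilon$. The kernel $T(\zeta)=\frac1{2\pi}\log|1-e^{-|s|+i\tau}|$ satisfies
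\[
\Delta T=\delta_0-\tfrac1{2\pi}\delta_{\{s=0\}},\qquad\int_{-\pi}^\pi T\,d\tau=0,\qquad\int_{-\pi}^\pi|T|\,d\tau\leq C.
\]
Let $u=T*(\one_U\Delta H)$, the convolution being taken on the cylinder. By \eqref{e:mass}, $|u|\leq C\sigma'/(\epsilon\ell)\leq C\sigma'\epsilon^{-2}$. Since $\Delta H$ has zero circular means, $\Delta u=\Delta H$ on $U$. So $H-u$ is harmonic on the annulus or punctured disc $U$, with zero circular means. Its expansion has no term in $\log|z|$, and \eqref{e:gauge} follows again.

Multiplying holomorphic functions by $e^F$, we deduce from \eqref{e:gauge} that
\[
|\log(N(U)/N^\circ(U))|\leq2\sup_U|u|+\sigma\leq C4^n\sigma'.
\]
Together with \eqref{e:loc}, this proves \eqref{e:claim}. \qed

\subsection{Proof of Theorem \ref{T:can}}
By Runge's theorem on Riemann surfaces, we can approximate $z$ near $\overline D_2$ by a meromorphic function on $X$. Its differential $\eta$ then has no zeros or poles on $\overline D_2$. Add the zeros and poles of $\eta$ to $\Sigma$. This does not change $P_p$, since points are removable for $L^2$ holomorphic functions.

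The metric $\omega_1=i\eta\wedge\bar\eta=|\eta|^2_h\,\omega$ is flat, and $(K_X,h,\omega_1)$ satisfies (A)--(D) with $\beta=0$. If $S=S_1\otimes\eta$, then $|S|^2_{h^p}\,\omega=|S_1|^2_{h^{p-1}}\,\omega_1$. Therefore
\begin{equation}\label{e:can}
Q_p=\frac{p-1}p\,Q^{1}_{p-1},
\end{equation}
where $Q^1$ refers to $\omega_1$.

For $\alpha\geq1$ the result follows from Theorem \ref{T:main}, since $1/(p|x|^2)\leq p^{-1/2}|x|^{-\alpha}$ when $p\geq|x|^{-2\alpha}$. For $\alpha<1$ the density $\lambda$ is bounded, and hence so is $\rho\leq2\pi\lambda/\varepsilon$. The weight $\varphi=\frac12\log(\rho/2)$ is then bounded, so $\nu=0$. Since $M_0=1$, Theorem \ref{T:ML}(i) gives the result. \qed

\section{Applications}\label{S:appl}

\subsection{Best constants}
We have $\int_0^\infty y^{1/2}E_1(y)\,dy=\sqrt\pi/3$ and $\int_0^\infty y^{1/2}e^{-y}dy=\sqrt\pi/2$. So Proposition \ref{P:loc}, with $\omega'=\omega$, gives the following scale invariant form of Theorem \ref{T:main}.

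\begin{Corollary}\label{C:const}
Assume \textup{(A)--(C)} and $p\geq2B$. Let $B(x,r)\subset Y$ be a coordinate disc on which $|\lambda/\lambda(x)-1|\leq a|z-x|$ and $|\rho/\rho(x)-1|\leq b|z-x|$. There is an absolute constant $C$ such that, if $p\lambda(x)\geq C\max\{a^2,b^2,r^{-2}\}$, then
\[
|Q_p(x)-1|\leq\frac{a/3+b/2}{\sqrt{p\lambda(x)}}+C\Big(\frac{a^2+b^2}{p\lambda(x)}+e^{-p\lambda(x)r^2/2}\Big).
\]
\end{Corollary}

Neither $1/3$ nor $1/2$ can be lowered. To see this, work on a small fixed disc and take $\lambda=1+a\phi_p$ and $\rho=1-b\phi_p$, where $\phi_p=(|z-x|^2+p^{-2})^{1/2}-p^{-1}$. Then $\ric_\omega\geq0$, and Proposition \ref{P:loc} gives $Q_p(x)=1+(a/3+b/2)p^{-1/2}+O(p^{-1})$.

\subsection{Cusps and conical singularities}
Assume (A)--(C), and suppose that $|\nabla\log\lambda|+|\nabla\log\rho|\leq A/|z|$ on $D_2^*$. Corollary \ref{C:const} with $r=|x|/2$ gives, for large $p$,
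\[
|Q_p(x)-1|\leq C\big(p\lambda(x)|x|^2\big)^{-1/2}\qquad\text{if }p\lambda(x)|x|^2\geq C.
\]
At a cusp, where $\lambda\asymp(|z|\log|z|)^{-2}$ near $0$, this holds for $p\geq C(\log|x|)^2$. At a conical point, where $\lambda\asymp|z|^{-2a}$ with $0\leq a<1$, it holds for $p\geq C|x|^{-2(1-a)}$. The ranges obtained in \cite[Section 4]{CKM}, for metrics of constant curvature, are $p>C|x|^{-24}$ and $p>C|x|^{-8(1+2a)}$ respectively.

Closer to the puncture, Theorem \ref{T:rad}(ii) applies as soon as $\lambda$ and $\rho$ are asymptotic to radial functions. No rate of convergence and no bound on derivatives is required.

\section{Examples and optimality}\label{S:ex}

In this section $X=D_3$, $\Sigma=\{0\}$, and $L$ is trivial with weight $\varphi$. Given positive numbers $x_k$ with $x_1\leq1/4$ and $x_{k+1}\leq x_k/4$, the discs $\Omega_k=B(x_k,x_k/2)$ are disjoint. Given also $0<s_k\leq x_k$, the functions
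\[
v_k(z)=\log\frac{20}{|z-x_k|^2+s_k^2}
\]
are positive and superharmonic on $X$. They satisfy
\begin{equation}\label{e:vk}
|\nabla v_k|\leq\frac1{s_k}\ \text{ on }X,\qquad|\nabla v_k|\leq\frac6{\max\{|z|,x_k\}}\ \text{ on }X\setminus\Omega_k.
\end{equation}
Note that the class $\cC(\alpha,\beta)$ increases with $\alpha$ and $\beta$.

\subsection{Oscillating curvature}\label{SS:a}
Let $\delta\geq2\max\{1,\alpha\}$ and put
\[
x_k=4^{-k},\qquad p_k=\lceil x_k^{-\delta}\rceil,\qquad s_k=p_k^{-1/2},\qquad t_k=s_kx_k^{-\alpha}\leq1.
\]
Fix a smooth nonzero function $\eta\geq0$ supported in $\{1/4<|z|<1/2\}$. Let $\rho=1$ and
\[
\varphi=\frac\pi2|z|^2-\epsilon\sum_kt_ks_k^2\,\eta\Big(\frac{z-x_k}{s_k}\Big).
\]
The $k$-th term is supported in $\Omega_k$, and its third derivatives are $O(x_k^{-\alpha})$. For small $\epsilon>0$ we have $|\lambda-1|\leq1/2$. So the data belong to $\cC(\alpha,0)$, and $\lambda(x_k)=1$.

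Since $\varphi$ is bounded, $L^2$ holomorphic sections extend across $0$. Apply the inequality \eqref{e:jensen} on $B(x_k,1)$, with $p=p_k$ and $w=2p_k(\varphi-\frac\pi2|z|^2)$. Here $w(x_k)=0$ and $w\leq-2\epsilon t_k\eta(\xi/\sqrt\pi)$. We get $1/Q_{p_k}(x_k)\geq1-e^{-\pi p_k}+ct_k$. Thus, for large $k$,
\begin{equation}\label{e:exa}
Q_{p_k}(x_k)\leq1-c\,p_k^{-1/2}x_k^{-\alpha}.
\end{equation}

The metric $2e^{2\varphi}dm$ satisfies the hypotheses of Theorem \ref{T:can} and induces the weight $\varphi$ on $K_X$. By \eqref{e:can} and \eqref{e:exa}, the rate in that theorem is optimal, and so is its range when $\alpha\geq1$.

\subsection{Small peaks of the volume form}\label{SS:b}
Let $\delta>2\max\{1,\beta\}$. Take $x_k,p_k,s_k$ as above, and put $t_k=s_kx_k^{-\beta}$. Let
\[
\varphi=\frac\pi2|z|^2,\qquad\rho=1+\sum_kt_kv_k.
\]
Since $\sum t_k\log p_k<\infty$, the function $\rho$ is bounded. It is smooth on $Y$ and superharmonic, so $\ric_\omega\geq0$. With $b=\min\{\beta,1\}$ we have $\max\{|z|,x_k\}\geq|z|^bx_k^{1-b}$ and $\sum t_kx_k^{b-1}<\infty$. Hence \eqref{e:vk} gives $|\nabla\rho|\leq C|z|^{-\beta}$, and the data belong to $\cC(0,\beta)$.

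Take $p=p_k$ and test with the section $\exp(\pi p_k(x_kz-x_k^2/2))$. This gives
\[
\frac{\rho(x_k)}{Q_{p_k}(x_k)}\leq\int_X\rho\,d\mu\leq\rho(x_k)-ct_k+Ce^{-\pi p_k}.
\]
For the last inequality we used, on $B(x_k,1)$, the superharmonicity of $v_j$ for $j\neq k$ and the identity $v_k(x_k)-v_k=\log(1+|\xi|^2/\pi)$. Therefore, for large $k$,
\begin{equation}\label{e:exb}
Q_{p_k}(x_k)\geq1+c\,p_k^{-1/2}x_k^{-\beta}.
\end{equation}

\subsection{Peaks of fixed height}\label{SS:c}
Let $\beta>1$, $x_k=\exp(-2^k)$ and $s_k=x_k^\beta$. Put
\[
\varphi=\frac\pi2|z|^2\log\frac{100}{|z|},\qquad\log\rho=\epsilon\sum_{k\geq1}2^{-k}v_k.
\]
Then $\lambda=\log(100/|z|)-1>2$, and the third derivatives of $\varphi$ are $O(1/|z|)$. Also $\rho\geq1$ and $\ric_\omega\geq0$.

Each term $2^{-k}v_k$ is bounded by a constant. If $2^k\geq\lambda(z)$, then $x_k\leq|z|/2$ and $v_k(z)\leq2\lambda(z)$. Hence $\log\rho\leq\epsilon(4+C\log\lambda)$, and $\rho\leq C\lambda$ for small $\epsilon>0$. On $\Omega_k$ we have $\lambda=2^k+O(1)$. So \eqref{e:vk} gives
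\[
|\nabla\rho|\leq C\lambda/|z|+C|z|^{-\beta}\leq C|z|^{-\beta},
\]
and the data belong to $\cC(1,\beta)$.

Let $\delta<2\beta$ and suppose that $Q_p(x)\to1$ as $p|x|^\delta\to\infty$. We derive a contradiction. Choose $\max\{1,\delta/2\}<b<b'<\beta$, and put $p_k=\lceil x_k^{-2b}\rceil$ and $y_k=x_k+x_k^{b'}$. By \eqref{e:vk}, $\log\rho$ has bounded oscillation on $\Omega_k$, and
\begin{equation}\label{e:jump}
\log\frac{\rho(x_k)}{\rho(y_k)}=\epsilon2^{-k}\log\big(1+x_k^{2b'-2\beta}\big)+O(x_k^{b'-1})\longrightarrow2\epsilon(\beta-b')>0.
\end{equation}
By assumption $Q_{p_k}\to1$ uniformly on $\Omega_k$. Hence $P_{p_k}\leq CP_{p_k}(y_k)$ there.

Use the coordinate \eqref{e:xi} centered at $x_k$. For large $k$ we have $B_1\subset\Omega_k$, and $\xi(y_k)\to0$. By Lemma \ref{L:pot}, $L^{p_k}$ has a frame $e$ on $B_1$ with $|e|^2=e^{-|\xi|^2+o(1)}$. Let $S=Fe$ be a section of norm one with $|S(y_k)|^2=P_{p_k}(y_k)$. Then $|F|^2\leq CP_{p_k}(y_k)$ on $B_1$, and Cauchy's estimates give
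\[
P_{p_k}(x_k)\geq|S(x_k)|^2\geq(1-o(1))P_{p_k}(y_k).
\]
With \eqref{e:jump} this yields $\liminf Q_{p_k}(x_k)/Q_{p_k}(y_k)>1$, a contradiction.

\subsection{Proof of Theorem \ref{T:opt}}
Part (ii) follows from \eqref{e:exa} if $\alpha\geq\beta$, and from \eqref{e:exb} otherwise.

For part (i), first let $\delta\geq\delta_*$. If $\alpha\geq1$, the convergence follows from Theorem \ref{T:main}. If $\alpha<1$, it follows from Theorem \ref{T:ML}(ii), because $0\leq M_\theta(y)-1\leq e^{-y}$ for $y\geq1$ by \eqref{e:M}.

Now let $\delta<\delta_*$. There are three cases.
\begin{itemize}
\item If $\alpha<1$, take $\varphi=\frac12\log|z|+\frac\pi2|z|^2$ and $\rho=1$. By Theorem \ref{T:ML}, $Q_p(p^{-1/2})\to M_{1/2}(\pi)>1$ along odd $p$.
\item If $\alpha\geq\max\{1,\beta\}$, use \S\ref{SS:a} with $p_k=\lceil x_k^{-2\alpha}\rceil$. Then $p_kx_k^\delta\to\infty$, while \eqref{e:exa} gives $\limsup Q_{p_k}(x_k)<1$.
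\item If $\beta>\alpha\geq1$, use \S\ref{SS:c}. \qed
\end{itemize}

\subsection{The symmetry assumption in Theorem \ref{T:rad}}
In part (ii) of that theorem, it is not enough for $\sigma$ to be bounded. Let $\rho=1$ and $\varphi=\frac\pi2|z|^2(1+\frac15\cos3\tau)$, where $\tau=\arg z$. Then $\lambda=1-\frac14\cos3\tau$. The function $P_p$ is continuous and positive at $0$, and $Q_p^\circ$ is radial. So for every $p$, the limits at $0$ of $Q_p/Q_p^\circ$ along the rays $\tau=0$ and $\tau=\pi$ have ratio $5/3$.

\end{document}
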